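\documentclass[11pt]{article}

\usepackage{times, amsmath, amssymb, fullpage}

\newtheorem{fact}{Fact}
\newtheorem{result}{Result}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hfill{$\rule{6pt}{6pt}$}}
\newenvironment{proof}{\noindent{\bf Proof}:}{\qed\medskip}

\newcommand{\defeq}{\stackrel{\Delta}{=}}
\newcommand{\E}{\mathop{\rm E}\nolimits}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cM}{{\cal M}}
\newcommand{\tQ}{\widetilde{Q}}

\title{A short proof of the bounded-round direct sum theorem\\
via message selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the {\em compression} and {\em direct sum}
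theorems of Jain, Radhakrishnan and Sen~\cite{jrs} for bounded-round
communication protocols. We show that, for every input distribution and
every positive integer $b$, a private coin protocol with information cost
$a$ can be replaced by a deterministic protocol with the same rounds, in
which every message has $b$ bits and the average error is larger by at most
$a/b$. Both theorems follow, with better constants. The new protocol does
not simulate the old one: each speaker just names the best of $2^b$ listed
continuations. The analysis is an induction on the number of rounds, and
rests on the non-negativity of relative entropy and the chain rule.
\end{abstract}

\section{Introduction}
Two players, Alice and Bob, hold inputs $x \in \cX$ and $y \in \cY$, and
wish to evaluate a function $f: \cX \times \cY \rightarrow \cZ$ while
exchanging few bits. In a {\em $k$-round} protocol they take turns to
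speak, sending $k$ messages in all. Let $f^m$ be the task of evaluating $f$
on $m$ pairs of inputs at once. The {\em direct sum} problem asks whether
$f^m$ costs about $m$ times as much as $f$.

Write $R^k_\delta(f)$ for the least cost of a $k$-round private coin
protocol whose error is at most $\delta$ on each input. Write
$C^k_{\mu,\delta}(f)$ for the least cost of a $k$-round deterministic
protocol whose error is at most $\delta$ on inputs drawn from $\mu$, and
$C^k_{[\,],\delta}(f)$ for its largest value over product distributions
$\mu$. Our subject is the following theorem of Jain, Radhakrishnan and Sen.

\paragraph{Theorem (\cite{jrs})}
For all $f$, all integers $m, k \geq 1$ and all $\epsilon, \delta > 0$,
\begin{equation}
\label{eq:jrssum}
R^k_\delta(f^m) \geq m \left(\frac{\epsilon^2}{2k} \cdot
C^k_{[\,],\delta+2\epsilon}(f) - 2\right).
\end{equation}

\medskip

There are two steps in its proof. The easy one extracts, from a protocol
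for $f^m$ of cost $R$, a protocol for $f$ whose transcript carries at most
$R/m$ bits of information about the inputs. The other is the compression
theorem of~\cite{jrs}. It says that under any distribution $\mu$, a
$k$-round private coin protocol with average error $\delta$ and information
cost at most $a$ can be turned into a $k$-round deterministic protocol with
\begin{equation}
\label{eq:jrscompress}
\mbox{cost at most } \frac{2k(a+1)}{\epsilon^2} + \frac{2k}{\epsilon}
\quad \mbox{and average error at most } \delta + 2\epsilon .
\end{equation}

The proofs of (\ref{eq:jrscompress}) known to us all reproduce the
distribution of each message, exactly or approximately. The statement does
not ask for this; it asks only that the error remain small. So suppose that
Alice speaks first, and that everything after her message has already been
compressed. Each message $u$ she might send now stands for a short
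deterministic protocol, and from her input $x$ she can work out the
probability $c(x,u)$ that this protocol will err. We write down a list of
$2^b$ messages, and let her name the one with the smallest $c(x,u)$. If the
list is drawn from the marginal distribution of her original message $M$,
this increases the average error by at most $I(X:M)/b$. Over all the rounds
these losses add up to $a/b$, by the chain rule, and the proof is complete.

\subsection{Previous results}
Information cost was introduced by Chakrabarti, Shi, Wirth and
Yao~\cite{cswy} and developed by Bar-Yossef, Jayram, Kumar and
Sivakumar~\cite{bjks}. The easy step above is theirs. Jain et
al.~\cite{jrs} proved (\ref{eq:jrscompress}) with the substate theorem and
rejection sampling. We keep two of their ideas: to treat the last round
first, and to draw candidate messages from the marginal distribution.

Harsha, Jain, McAllester and Radhakrishnan~\cite{hjmr} found a greedy
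sampler that reproduces a message exactly, and improved the cost in
(\ref{eq:jrscompress}) to $O((a+k)/\epsilon)$. Sharper bounds for a single
message are due to Braverman and Garg~\cite{bg}, Li and El
Gamal~\cite{lg}, and Hill, Alajaji, Linder and Flamich~\cite{half}.
Braverman and Rao~\cite{br} compress to the smaller {\em internal}
information cost. The shortest earlier route to (\ref{eq:jrscompress}) that
we know puts the Poisson sampler of~\cite{lg} into the argument
of~\cite{hjmr}. One constructs the sampler from shared randomness, checks
its output distribution, bounds the expected logarithm of the index it
selects, encodes that index by a variable-length code, sums over the
rounds, cuts off long runs by Markov's inequality, and fixes the shared
randomness. The proof below needs no sampler, no tail bound on a likelihood
ratio, no variable-length code and no cut-off. The longer route does give
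more in two respects: it simulates the transcript, and it avoids
multiplying $a$ by $k$.

Choosing the best entry of a random list is Shannon's method for lossy
source coding~\cite{shannon}. Exact expressions for its performance appear
in Kostina and Verd\'u~\cite{kv} and Elkayam and Feder~\cite{ef}. The
estimates closest to our Lemma~\ref{lem:list} are those of Block and
Polyanskiy~\cite{bp} for approximate rejection sampling, and of Chen et
al.~\cite{chen} for `best-of-$N$' sampling. They show that about
$2^{O(S(P\|Q)/\epsilon)} \log(1/\epsilon)$ samples from $Q$ can stand in
for one sample from $P$ with loss $\epsilon$, and both go through a tail
bound on $P/Q$. The reweighting in our Lemma~\ref{lem:event} is the usual
one from the Donsker--Varadhan variational formula. What we have not found
elsewhere is the inequality of Lemma~\ref{lem:event}, whose loss is simply
proportional to the relative entropy, and its use in an induction on
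protocols.

\subsection{Our results}
We prove the following two statements.

\begin{result}[Compression]
Let $\Pi$ be a $k$-round private coin protocol for $f$ with average error
$\delta$ and information cost at most $a$ under a distribution $\mu$. For
each integer $b \geq 1$, there is a $k$-round deterministic protocol for
$f$ with $b$-bit messages and average error at most $\delta + a/b$ under
$\mu$.
\end{result}

\begin{result}[Direct sum]
For all $f$, all integers $m, k \geq 1$ and all $\epsilon, \delta > 0$,
\[
R^k_\delta(f^m) \geq m \left(\frac{\epsilon}{k} \cdot
C^k_{[\,],\delta+\epsilon}(f) - \epsilon\right).
\]
\end{result}

\paragraph{Remark: }
These imply (\ref{eq:jrscompress}) and (\ref{eq:jrssum}) respectively. We
also obtain the extension of (\ref{eq:jrssum}) to mixtures of product
distributions given in~\cite{jrs}, and everything holds for relations. We
do not treat the separate results of~\cite{jrs} on simultaneous messages
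and on quantum states.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:single} bounds
the loss from restricting one message to a list. Section~\ref{sec:multi}
carries out the induction and deduces the direct sum theorem.
Section~\ref{sec:conclusion} closes with two questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Information theoretic background}
Logarithms are to base $2$. As in~\cite{jrs}, random variables take
finitely many values. We write $H$ for entropy, $I$ for mutual information
and $S(P\|Q) \defeq \sum_u P(u) \log (P(u)/Q(u))$ for relative entropy.
Only textbook facts are needed (see~\cite{ct}).

\begin{fact}
\label{fact:basic}
\mbox{}
\begin{enumerate}
\item[(a)] $S(P\|Q) \geq 0$ for all distributions $P, Q$.
\item[(b)] If $M$ has distribution $Q$, and has distribution $P_x$ given
$X = x$, then $I(X:M) = \E_X[S(P_X\|Q)]$.
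\item[(c)] (Chain rule) $I(W:MT) = I(W:M) + I(W:T \mid M)$.
\end{enumerate}
\end{fact}

The next fact is used only for the direct sum theorem.

\begin{fact}
\label{fact:sum}
\mbox{}
\begin{enumerate}
\item[(a)] If $W_1, \ldots, W_m$ are independent given $D$, then
$\sum_i I(W_i:T \mid D) \leq I(W_1 \cdots W_m : T \mid D) \leq H(T)$.
\item[(b)] $I(W:T) \leq I(W:T \mid D) + H(D)$.
\end{enumerate}
\end{fact}

\subsection{Communication complexity background}
In a {\em private coin} protocol, each message is drawn from a distribution
determined by the sender's input and the earlier messages. (Remembering
old coin tosses gives no extra power, since a player can redraw them from
their conditional distribution given his or her input and the messages so
far.) At the end the answer is produced in the same way, at no charge. It
may be required of one player or of both, or be read off the transcript;
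our proofs work under each convention. The {\em cost} is the largest total
length of the messages. As usual, the messages possible at any point form a
prefix-free set, so a protocol of cost $R$ has at most $2^R$ transcripts.

\begin{definition}[Error and information cost]
Run a private coin protocol $\Pi$ for $f$ on inputs $(X,Y)$ drawn from
$\mu$, and let $T$ be the transcript. Then $\err_\mu(\Pi)$ is the
probability of a wrong answer, and $\IC_\mu(\Pi) \defeq I(XY:T)$.
\end{definition}

Following~\cite{bjks,jrs}, we say that a distribution $\kappa$ on a finite
set {\em partitions} $\mu$ if $\mu = \sum_d \kappa(d) \mu_d$ for some
product distributions $\mu_d$. A product distribution is partitioned by a
point mass, for which $H(\kappa) = 0$.

\section{A single message}
\label{sec:single}
Throughout this section, $b$ is a positive integer and $N \defeq 2^b$.
Think of $P$ as the distribution of Alice's message on a given input, of
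$Q$ as its marginal distribution, and of $A$ as the set of messages that
are bad for this input. A list of $N$ samples from $Q$ fails her only when
all of them lie in $A$. The first lemma says that this is not much more
likely than her own message lying in $A$.

\begin{lemma}
\label{lem:event}
Let $P$ and $Q$ be distributions on a finite set $\cM$, with $Q$ positive
everywhere. For every $A \subseteq \cM$,
\[
Q(A)^N \leq P(A) + \frac{S(P\|Q)}{b}.
\]
\end{lemma}
\begin{proof}
Let $q \defeq Q(A)$. Multiply the weights that $Q$ gives to points outside
$A$ by $N$, and divide all weights by $Z \defeq q + N(1-q)$ to obtain a
distribution $\tQ$. The function $g \defeq \log(\tQ/Q)$ equals
$\log(N/Z) - b \cdot {\bf 1}_A$. By Fact~\ref{fact:basic}(a),
\[
\E_P[g] = S(P\|Q) - S(P\|\tQ) \leq S(P\|Q)
\qquad \mbox{and} \qquad
\E_{\tQ}[g] = S(\tQ\|Q) \geq 0.
\]
Subtracting, we get $b\,(\tQ(A) - P(A)) \leq S(P\|Q)$. Finally,
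$\tQ(A) = q/Z \geq q^N$, because $q^{N-1} Z = q^N + N q^{N-1}(1-q)$
consists of two terms of the binomial expansion of $(q + (1-q))^N = 1$.
\end{proof}

Applying this to level sets, we pass from bad sets to losses in $[0,1]$.

\begin{lemma}[Selection from a list]
\label{lem:list}
Let $X$ and $M$ be jointly distributed, let $\cM$ be the support of $M$,
and let $c(x,u) \in [0,1]$ for all $x$ and all $u \in \cM$. There are
$u_1, \ldots, u_N \in \cM$ such that
\[
\E\Big[\min_j c(X,u_j)\Big] \leq \E[c(X,M)] + \frac{I(X:M)}{b}.
\]
\end{lemma}
\begin{proof}
Let $Q$ and $P_x$ be as in Fact~\ref{fact:basic}(b), and draw
$U_1, \ldots, U_N$ independently from $Q$. Fix $x$ in the support of $X$,
and let $A_t \defeq \{u : c(x,u) > t\}$. By Lemma~\ref{lem:event},
\[
\E\Big[\min_j c(x,U_j)\Big] = \int_0^1 Q(A_t)^N \, dt
\leq \int_0^1 P_x(A_t) \, dt + \frac{S(P_x\|Q)}{b}
= \E[c(x,M) \mid X = x] + \frac{S(P_x\|Q)}{b}.
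\]
Averaging over $x$ and using Fact~\ref{fact:basic}(b), we see that the
required inequality holds on average over the list. So it holds for some
list.
\end{proof}

\section{Multiple-round protocols}
\label{sec:multi}
We now prove Result~1. The induction changes the input distribution, so the
statement is made for all distributions at once.

\begin{theorem}[Compression]
\label{thm:compress}
Let $b \geq 1$ be an integer. For every $k$-round private coin protocol
$\Pi$ for $f$ and every distribution $\mu$ on $\cX \times \cY$, there is a
$k$-round deterministic protocol $\Pi'$, with the same order of speakers
and with $b$-bit messages, such that
\[
\err_\mu(\Pi') \leq \err_\mu(\Pi) + \frac{\IC_\mu(\Pi)}{b}.
\]
\end{theorem}
\begin{proof}
We use induction on $k$. If $k = 0$, fix the coins so as to minimise the
error.

Let $k \geq 1$, and suppose that Alice speaks first; the other case is
symmetric. Run $\Pi$ on $(X,Y)$ drawn from $\mu$. Let $M$ be the first
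message and $T'$ the rest of the transcript. For $u$ in the support of $M$,
let $\mu_u$ be the distribution of $(X,Y)$ given $M = u$, and let $\Pi_u$
be the $(k-1)$-round protocol that continues as $\Pi$ does after the
message $u$. (On inputs for which she never sends $u$, Alice may act
arbitrarily.) Running $\Pi_u$ on $\mu_u$ is the same as running $\Pi$ on
$\mu$ and conditioning on $M = u$. Hence
\[
\E_M[\err_{\mu_M}(\Pi_M)] = \err_\mu(\Pi)
\qquad \mbox{and} \qquad
\E_M[\IC_{\mu_M}(\Pi_M)] = I(XY:T' \mid M).
\]
Let $\Pi'_u$ be the deterministic protocol that the induction hypothesis
provides for $\Pi_u$ and $\mu_u$. Define
\[
c(x,u) \defeq \Pr[\Pi'_u \mbox{ errs on } (x,Y) \mid X = x],
\]
with $c(x,u) \defeq 0$ if $\Pr[X = x] = 0$. Since $M$ and $Y$ are
independent given $X$,
\begin{equation}
\label{eq:step}
\E[c(X,M)] = \Pr[\Pi'_M \mbox{ errs on } (X,Y)]
= \E_M[\err_{\mu_M}(\Pi'_M)]
\leq \err_\mu(\Pi) + \frac{I(XY:T' \mid M)}{b}.
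\end{equation}

Take the list $u_1, \ldots, u_{2^b}$ given by Lemma~\ref{lem:list}. In
$\Pi'$, Alice uses $b$ bits to send the first $j$ that minimises
$c(x,u_j)$, and the players then run $\Pi'_{u_j}$. As $j$ depends on $x$
alone, the error of $\Pi'$ given $X = x$ is $\min_j c(x,u_j)$. By
Lemma~\ref{lem:list} and (\ref{eq:step}),
\[
\err_\mu(\Pi') = \E\Big[\min_j c(X,u_j)\Big]
\leq \err_\mu(\Pi) + \frac{I(X:M) + I(XY:T' \mid M)}{b}.
\]
Now $I(X:M) = I(XY:M)$, so by the chain rule the numerator is
$I(XY:MT') = \IC_\mu(\Pi)$.
\end{proof}

\begin{corollary}
\label{cor:compress}
If $f$ has a $k$-round private coin protocol $\Pi$ with
$\err_\mu(\Pi) \leq \delta$ and $\IC_\mu(\Pi) \leq a$, then
$C^k_{\mu,\delta+\epsilon}(f) \leq k(a/\epsilon + 1)$ for every
$\epsilon > 0$. In particular, (\ref{eq:jrscompress}) holds.
\end{corollary}
\begin{proof}
Take $b = \lfloor a/\epsilon \rfloor + 1$ in Theorem~\ref{thm:compress}.
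For $\epsilon \leq 1$ we have $ka/\epsilon \leq 2k(a+1)/\epsilon^2$ and
$k \leq 2k/\epsilon$, which gives (\ref{eq:jrscompress}). For
$\epsilon > 1$, a protocol that sends nothing satisfies
(\ref{eq:jrscompress}).
\end{proof}

It remains to apply the embedding argument of~\cite{cswy,bjks}, which we
give in full.

\begin{theorem}[Direct sum]
\label{thm:sum}
Let $m, k \geq 1$ be integers and $\epsilon, \delta > 0$. If $\kappa$
partitions $\mu$, then
\[
R^k_\delta(f^m) \geq m \left(\frac{\epsilon}{k} \cdot
C^k_{\mu,\delta+\epsilon}(f) - \epsilon - H(\kappa)\right).
\]
\end{theorem}
\begin{proof}
Let $\Pi$ be a $k$-round $\delta$-error protocol for $f^m$ of cost
$R \defeq R^k_\delta(f^m)$. Independently for each $i$, draw $D_i$ from
$\kappa$ and then $(X_i,Y_i)$ from $\mu_{D_i}$. Let $T$ be the transcript
of $\Pi$ on these inputs. By Fact~\ref{fact:sum}(a),
\[
\sum_{i=1}^m I(X_iY_i : T \mid D_1 \cdots D_m) \leq H(T) \leq R.
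\]
So there are an index $i$ and a value $d$ of
$D_{-i} \defeq (D_j)_{j \neq i}$ with
$I(X_iY_i : T \mid D_i,\, D_{-i} = d) \leq R/m$.

Given $D_{-i} = d$, the pair $(X_i,Y_i)$ has distribution $\mu$, and the
variables $X_j, Y_j$ for $j \neq i$ are independent of this pair and of one
another. Alice and Bob can therefore place an input for $f$ in coordinate
$i$, draw their other coordinates privately, run $\Pi$, and keep the $i$th
answer. This $k$-round private coin protocol for $f$ has error at most
$\delta$. By Fact~\ref{fact:sum}(b), its information cost under $\mu$ is
\[
I(X_iY_i : T \mid D_{-i} = d) \leq R/m + H(\kappa).
\]
Apply Corollary~\ref{cor:compress} with $a = R/m + H(\kappa)$ and
rearrange.
\end{proof}

Taking $\kappa$ to be a point mass and maximising over product
distributions gives Result~2. The bounds of~\cite{jrs} follow as well.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:sum},
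$R^k_\delta(f^m) \geq m \big(\frac{\epsilon^2}{2k} \cdot
C^k_{\mu,\delta+2\epsilon}(f) - 2 - H(\kappa)\big)$. In particular,
(\ref{eq:jrssum}) holds.
\end{corollary}
\begin{proof}
For $\epsilon \leq 1$, use Theorem~\ref{thm:sum} together with
$\epsilon^2/2 \leq \epsilon \leq 2$ and
$C^k_{\mu,\delta+2\epsilon}(f) \leq C^k_{\mu,\delta+\epsilon}(f)$. For
$\epsilon > 1$ we have $C^k_{\mu,\delta+2\epsilon}(f) = 0$, so the right
side is negative.
\end{proof}

\paragraph{Remarks:}
\ \\
1.\ The function $f$ enters the proofs only through the set of answers that
are correct for each input. So they apply unchanged to relations. \\
2.\ The term $\IC_\mu(\Pi)/b$ in Theorem~\ref{thm:compress} cannot be
multiplied by a constant smaller than $1$. Suppose that Bob must output
Alice's input, a uniform string of $\ell = b + \lceil \log b \rceil$ bits.
Sending the string has no error and information cost $\ell$, while any
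single $b$-bit message leaves an error of at least $1 - 1/b$. Both
$\ell/b$ and $1 - 1/b$ tend to $1$ as $b$ grows.

\section{Conclusion and open problems}
\label{sec:conclusion}
We have obtained the compression and direct sum theorems of~\cite{jrs} from
one inequality about a random list and one induction. Two questions are
left open by this argument. Its messages all have the same length, which is
the source of the factor $k$. Is there an equally short proof of the bound
$O((a+k)/\epsilon)$ of~\cite{hjmr}? Also, its list is drawn from a
distribution that both players know. Can selection replace simulation when
one compresses to the internal information cost, as in~\cite{br}, where the
natural list depends on the receiver's input?

\end{document}
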